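\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Presym}{\mathsf{Pre}\textrm{-}\mathsf{Sym}}
\newcommand{\MC}{\mathsf{MC}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[Pre-symplectic deformations by conjugation]{Deformations of pre-symplectic structures\\ by conjugating the de Rham differential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Sch\"atz and Zambon that the Koszul $L_\infty$-algebra governs the deformations of a pre-symplectic form $\eta$. The Maurer-Cartan equation is identified with a closedness condition by applying one operator identity to the constant function $1$. The horizontal forms are a subalgebra because they are the annihilator of the last non-zero power of $\eta$. Only linear algebra and Cartan calculus are used.
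\end{abstract}

\maketitle

\section*{\textsf{Introduction}}

The subject of this note is the local structure of the set $\Presym^k(M)$ of pre-symplectic structures of rank $k$ on a manifold $M$. Its elements are the $2$-forms subject to two conditions:
\begin{itemize}
\item[i)] they are closed;
\item[ii)] their rank is $k$ at every point.
\end{itemize}
Sch\"atz and Zambon \cite{SZ} found a chart around any $\eta\in\Presym^k(M)$ in which ii) is linear and i) is cubic. Choose a complement $G$ to the kernel $K$ of $\eta$, and let $Z$ be the bivector field obtained by inverting $-\eta$ on $G$. Let $\cI_Z\subset\wedge^2T^*M$ be the open set on which $\phi_\beta:=\id+Z^\sharp\beta^\sharp$ is invertible, and put
\[
\exp_\eta(\beta):=\eta+F(\beta),\qquad F(\beta)^\sharp:=\beta^\sharp\phi_\beta^{-1}.
\]
The bivector field $Z$ also determines brackets $\lambda_1=d,\lambda_2,\lambda_3$ on differential forms. We write $\Omega_\hor(M)$ for the forms whose restriction to $K$ is zero, and $\MC(\eta)$ for the set of $\beta\in\Omega^2_\hor(M)$ whose \emph{curvature}
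\[
\cR(\beta):=d\beta+\tfrac12\lambda_2(\beta,\beta)+\tfrac16\lambda_3(\beta,\beta,\beta)
\]
vanishes. We prove the following (Theorems \ref{thm:sub} and \ref{thm:main}).

\begin{thm*}[Sch\"atz--Zambon \cite{SZ,SZDirac}]
The brackets $\lambda_1,\lambda_2,\lambda_3$ make $\Omega_\hor(M)[2]$ an $L_\infty[1]$-algebra. A section $\beta$ of $\cI_Z$ lies in $\MC(\eta)$ if and only if $\exp_\eta(\beta)$ is pre-symplectic of rank $k$. The resulting map
\[
\boxed{\ \exp_\eta\colon\ \Gamma(\cI_Z)\cap\MC(\eta)\longrightarrow\Presym^k(M)\ }
\]
is injective. Its image is the $\mathcal C^0$-open neighborhood of $\eta$ formed by the structures whose kernel is complementary to $G$.
\end{thm*}

The brackets are iterated commutators of forms with the homogeneous components of the operator $D=e^{-\iota_Z}\,d\,e^{\iota_Z}$. Apart from a short rank computation, the theorem comes from three properties of $D$.
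\begin{itemize}
\item[a)] It squares to zero. This gives the $L_\infty$-relations.
\item[b)] The conjugate $e^{-\beta}De^{\beta}$ is also a conjugate of $d+dF(\beta)$. Applied to the function $1$, this gives
\[
\cR(\beta)=\phi_\beta^*\,dF(\beta)\qquad\text{for every }\beta\in\Gamma(\cI_Z).
\]
\item[c)] It kills $\eta^{k/2}$. The forms that kill $\eta^{k/2}$ under multiplication are exactly the horizontal ones, so these are closed under the brackets.
\end{itemize}

This argument relates to earlier work as follows.
\begin{itemize}
\item \emph{The original proof.} In \cite{SZ}, closedness is handled by building an $L_\infty$-isomorphism to the de Rham complex, computing the power series it induces on $2$-forms, and summing that series. This covers small $\beta$. The horizontal forms are treated by computing with $[Z,Z]$ and with local symplectic quotients. Steps b) and c) replace these two parts.

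\item \emph{The Dirac-geometric proof.} The theorem on all of $\cI_Z$ is obtained in \cite{SZDirac} from the deformation theory of Dirac structures \cite{LWX,Roy,FZ}. In the form used there, that theory relies on the graded-geometric description of Courant algebroids and on derived brackets. We do not need it.

\item \emph{Koszul brackets.} Step a) is known, and we prove it only for completeness. Brackets defined by iterated commutators go back to Koszul \cite{Koszul}, and their $L_\infty$-relations are in \cite{Kravchenko,Voronov}. The conjugation by $e^{\iota_Z}$ appears in \cite{FM,DSV} for Poisson and Jacobi structures. For arbitrary $Z$ it appears in a remark of \cite{SZ}, where it is credited to Dotsenko.

\item \emph{Spinors.} The work closest to ours in method is that of Gualtieri, Matviichuk and Scott \cite{GMS}, who construct and compare the $L_\infty$-algebras of a Dirac structure by means of pure spinors. Step b) is a direct specialization of the spinor test for integrability in \cite{Gualtieri,ABM}, see Remark \ref{rem:spinor}. We know of no earlier source for step c).
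\end{itemize}
The further results of \cite{SZ}, on formality, foliations and obstructions, are not needed for the theorem and are not reproved.

\bigskip
\noindent\textbf{Structure of the paper:}
Section \ref{sec:presym} describes the horizontal forms through the powers of $\eta$. Section \ref{sec:linear} deals with the rank condition. Section \ref{sec:koszul} carries out a), b) and c), deduces the theorem, and ends with an example. The appendix lists the standard formulas that we use.

\medskip
\noindent\textbf{Convention:}
Commutators are graded. A form is identified with the operator of left multiplication by it. We put $\beta^\sharp v=\beta(v,\cdot)$ and $Z^\sharp\xi=Z(\xi,\cdot)$. Definitions and signs agree with those in Sections 1--3 of \cite{SZ}.

\section{\textsf{Pre-symplectic structures and horizontal forms}}\label{sec:presym}

Fix $\eta\in\Presym^k(M)$ and write $k=2m$. Let $K=\ker\eta^\sharp$, and choose a subbundle $G$ with $TM=K\oplus G$. Dually $T^*M=K^*\oplus G^*$, where $K^*$ annihilates $G$ and $G^*$ annihilates $K$. Define $Z\in\Gamma(\wedge^2G)$ by requiring that $Z^\sharp\colon G^*\to G$ be $-(\eta^\sharp|_G)^{-1}$. Thus
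\begin{equation}\label{eq:proj}
\id+Z^\sharp\eta^\sharp=\pr_K,\qquad \id+\eta^\sharp Z^\sharp=\pr_{K^*}.
\end{equation}

\begin{definition}
A form is \emph{horizontal} if its image in $\Gamma(\wedge K^*)$ is zero. The horizontal forms make up the ideal $\Omega_\hor(M)=\Gamma(\wedge K^*\otimes\wedge^{\ge1}G^*)$.
\end{definition}

\begin{lemma}\label{lem:powers}
\hspace{0cm}
\begin{enumerate}
\item[(i)] A form $a$ is horizontal if and only if $a\wedge\eta^m=0$.
\item[(ii)] For $1\le j\le m$ we have $\iota_Z\eta^j=-j(m-j+1)\,\eta^{j-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work at a point. Choose a basis $p_1,q_1,\dots,p_m,q_m$ of $G^*$ with $\eta=\sum p_i\wedge q_i$. In the dual basis $u_1,v_1,\dots,u_m,v_m$ of $G$ we have $Z=\sum u_i\wedge v_i$.

(i) The form $\eta^m$ spans $\wedge^{2m}G^*$. So multiplication by it is zero on $\wedge K^*\otimes\wedge^{\ge1}G^*$ and injective on the complement $\wedge K^*$.

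(ii) The form $\eta^j/j!$ is the sum of all products of $j$ distinct factors $p_i\wedge q_i$. The operator $\iota_{u_i}\iota_{v_i}$ replaces the factor $p_i\wedge q_i$ by $-1$, and kills the products that lack it. Each product of $j-1$ factors arises in this way $m-j+1$ times.
\end{proof}

\section{\textsf{Parametrizing forms of constant rank}}\label{sec:linear}

This section is linear algebra in a single tangent space. It is a condensed version of \cite[Section 2]{SZ}.

For the moment let $Z$ be any bivector, and define $\phi_\beta$, $\cI_Z$ and $F$ as in the introduction. Let $\beta\in\cI_Z$ and $\alpha=F(\beta)$. The bilinear form $\alpha$ is skew-symmetric, because
\[
\alpha(\phi_\beta v,\phi_\beta w)=\beta(v,w)+Z(\beta^\sharp w,\beta^\sharp v).
\]
Moreover $\id-Z^\sharp\alpha^\sharp=\phi_\beta^{-1}$. Hence $\alpha\in\cI_{-Z}$ and $\beta^\sharp=\alpha^\sharp(\id-Z^\sharp\alpha^\sharp)^{-1}$. The same holds with $Z$ and $-Z$ exchanged, so $F\colon\cI_Z\to\cI_{-Z}$ is a diffeomorphism.

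Now let $Z$ be the bivector of Section \ref{sec:presym}.

\begin{lemma}\label{lem:rank}
\hspace{0cm}
\begin{enumerate}
\item[(i)] For $\beta\in\cI_Z$, the form $\exp_\eta(\beta)$ has rank $k$ if and only if $\beta$ is horizontal.
\item[(ii)] The map $\exp_\eta$ is a diffeomorphism from $\cI_Z$ onto the set of $2$-forms that are non-degenerate on $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:proj},
\[
\exp_\eta(\beta)^\sharp\,\phi_\beta=\eta^\sharp+\eta^\sharp Z^\sharp\beta^\sharp+\beta^\sharp=\eta^\sharp+\pr_{K^*}\beta^\sharp .
\]
The last two summands take values in $G^*$ and $K^*$ respectively. So the kernel of this map is $\{v\in K:\beta(v,K)=0\}$. It has the dimension of $K$ exactly when $\beta$ is horizontal.

(ii) The image of $\exp_\eta$ is $\eta+\cI_{-Z}$. For any $2$-form $\eta'$, Equation \eqref{eq:proj} gives
\[
\id-Z^\sharp(\eta'-\eta)^\sharp=\pr_K-Z^\sharp\eta'^{\,\sharp}.
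\]
The summands on the right take values in $K$ and $G$ respectively. So the kernel of this map is $\{v\in G:\eta'(v,G)=0\}$. Hence $\eta'-\eta\in\cI_{-Z}$ exactly when $\eta'$ is non-degenerate on $G$.
\end{proof}

\section{\textsf{The Koszul $L_\infty$-algebra}}\label{sec:koszul}

\subsection{The brackets of a bivector field}\label{sub:statements}

In this subsection and the next, $Z$ is an arbitrary bivector field on $M$.

\begin{definition}[{\cite[Proposition 3.5]{SZ}}]
For homogeneous forms $a,b,c$, set
\begin{align*}
\lambda_1(a)&=da,\\
\lambda_2(a,b)&=-\big(\Lie_Z(a\wedge b)-\Lie_Za\wedge b-(-1)^{|a|}a\wedge\Lie_Zb\big),\\
\lambda_3(a,b,c)&=(-1)^{|b|+1}(a^\sharp\wedge b^\sharp\wedge c^\sharp)\big(\tfrac12[Z,Z]\big),
\end{align*}
and $\lambda_n=0$ for $n>3$. Here
\[
(a^\sharp\wedge b^\sharp\wedge c^\sharp)(X_1\wedge X_2\wedge X_3)=\sum_{\sigma\in S_3}\operatorname{sgn}(\sigma)\,\iota_{X_{\sigma(1)}}a\wedge\iota_{X_{\sigma(2)}}b\wedge\iota_{X_{\sigma(3)}}c .
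\]
\end{definition}

\begin{proposition}\label{prop:linfty}
The maps $\lambda_n$ are an $L_\infty[1]$-algebra structure on $\Omega(M)[2]$.
\end{proposition}

\begin{proposition}\label{prop:curv}
For every $\beta\in\Gamma(\cI_Z)$ and all vector fields $X_1,X_2,X_3$,
\begin{equation}\label{eq:curv}
\cR(\beta)(X_1,X_2,X_3)=(dF(\beta))(\phi_\beta X_1,\phi_\beta X_2,\phi_\beta X_3).
\end{equation}
In particular, $\cR(\beta)=0$ if and only if $F(\beta)$ is closed.
\end{proposition}

\subsection{Proofs for Section \ref{sub:statements}}

Put $D:=e^{-\iota_Z}\,d\,e^{\iota_Z}$. By \eqref{eq:conj} and \eqref{eq:cartan}, and because contractions commute with each other,
\[
D=D_1+D_2+D_3,\qquad D_1=d,\quad D_2=-\Lie_Z,\quad D_3=-\tfrac12\iota_{[Z,Z]}.
\]
We set $D_n=0$ for $n>3$. The operator $D_n$ has degree $3-2n$.

\begin{lemma}\label{lem:comm}
The operator $[\cdots[[D_n,a_1],a_2],\dots,a_n]$ is multiplication by $\lambda_n(a_1,\dots,a_n)$. Consequently, any further commutator with a form vanishes.
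\end{lemma}

\begin{proof}
Locally, $D_n$ is a sum of composites of $n$ graded derivations; for $n=2$ see \eqref{eq:decomp}. By the Leibniz rule, taking the commutator with a form $a$ yields a sum of composites in which one derivation $\delta$ is replaced by the form $[\delta,a]=\delta a$. After $n$ steps only multiplication operators are left. It remains to identify the resulting form.

For $n=1$ it is $da$. For $n=2$ we evaluate on $1$. Since $D_2(1)=0$,
\[
[[D_2,a],b](1)=D_2(a\wedge b)-D_2a\wedge b-(-1)^{|a|}a\wedge D_2b=\lambda_2(a,b).
\]
For $n=3$, write $\iota_i=\iota_{X_i}$. The commutator $[\iota_1\iota_2\iota_3,a]$ is the sum of $(\iota_1a)\,\iota_2\iota_3$, its cyclic permutations, and terms with at most one contraction operator. The latter are killed by the next two commutators. Since
\[
[[\iota_2\iota_3,b],c]=(-1)^{|b|}(\iota_2b\wedge\iota_3c-\iota_3b\wedge\iota_2c),
\]
we get $[[[\iota_T,a],b],c]=(-1)^{|b|}(a^\sharp\wedge b^\sharp\wedge c^\sharp)(T)$ for every trivector field $T$. Now take $T=-\frac12[Z,Z]$.
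\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linfty}]
The map $\lambda_n$ has degree $3-2n$ on $\Omega(M)$, hence degree $1$ on $\Omega(M)[2]$. It is graded symmetric by Lemma \ref{lem:comm} and the Jacobi identity, because forms commute with each other.

Fix homogeneous forms $a_1,\dots,a_n$. For an operator $P$ and a subset $I=\{i_1<\dots<i_r\}$ of $\{1,\dots,n\}$, put $P^I=[\cdots[P,a_{i_1}],\dots,a_{i_r}]$. Since $D^2=0$, comparing degrees gives $\sum_{p+q=n+1}[D_p,D_q]=0$. Take the commutators of this equation with $a_1,\dots,a_n$ in turn, using
\[
[[P,Q],a]=[P,[Q,a]]+(-1)^{|Q||a|}[[P,a],Q].
\]
In the notation of \eqref{eq:linfty}, the result is
\[
\sum_{p+q=n+1}\ \sum_{I\sqcup J=\{1,\dots,n\}}\varepsilon(I,J)\,(-1)^{|a_I|}\,[D_p^I,D_q^J]=0 .
\]
By Lemma \ref{lem:comm}, a summand vanishes unless $|I|\le p$ and $|J|\le q$. As $|I|+|J|=p+q-1$, exactly one of these is then an equality. The summand is unchanged when $(p,I)$ and $(q,J)$ are exchanged. So the summands with $|J|=q$ and $|I|=p-1$ add up to zero by themselves. For these, Lemma \ref{lem:comm} gives
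\[
[D_p^I,D_q^J]=\lambda_p(a_I,\lambda_q(a_J))=(-1)^{|a_I|(|a_J|+1)}\lambda_p(\lambda_q(a_J),a_I).
\]
Since $\varepsilon(I,J)(-1)^{|a_I||a_J|}=\varepsilon(J,I)$, we obtain \eqref{eq:linfty}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:curv}]
Write $\phi=\phi_\beta$ and $\alpha=F(\beta)$, and consider
\[
h:=e^{-\alpha}\,e^{\iota_Z}\,e^{\beta},
\]
an automorphism of the vector bundle $\wedge T^*M$. Let $X$ be a vector field and put $\xi=\beta^\sharp X=\alpha^\sharp\phi X$. By \eqref{eq:moves}, conjugating successively by the three factors of $h$ has the effect
\[
\iota_X\ \longmapsto\ \iota_X-\xi\ \longmapsto\ \iota_X+\iota_{Z^\sharp\xi}-\xi=\iota_{\phi X}-\alpha^\sharp\phi X\ \longmapsto\ \iota_{\phi X}.
\]
In other words,
\begin{equation}\label{eq:h}
h\,\iota_X=\iota_{\phi X}\,h .
\end{equation}
As $\phi$ is onto, every contraction with a vector field kills $f:=h(1)$. So $f$ is a function. It vanishes nowhere, because $h$ is invertible on each fibre.

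By the definitions of $h$ and $D$,
\begin{equation}\label{eq:intertwine}
h\,(e^{-\beta}De^{\beta})=e^{-\alpha}\,d\,e^{\iota_Z}e^\beta=(e^{-\alpha}\,d\,e^{\alpha})\,h=(d+d\alpha)\,h .
\end{equation}
Expand $e^{-\beta}D_ne^\beta$ by \eqref{eq:conj}. The term with $j$ commutators has degree $3-2(n-j)$. By Lemma \ref{lem:comm} it vanishes for $j>n$, and it equals $\frac1{n!}\lambda_n(\beta,\dots,\beta)$ for $j=n$. Hence $(e^{-\beta}De^{\beta})(1)=\cR(\beta)+\theta$ for some $1$-form $\theta$. Applying \eqref{eq:intertwine} to $1$ therefore gives
\[
h\big(\cR(\beta)+\theta\big)=df+f\,d\alpha .
\]
Contract both sides with $\phi X_1,\phi X_2,\phi X_3$, and use \eqref{eq:h} on the left. The $1$-forms $\theta$ and $df$ drop out. Since $h$ acts on functions as multiplication by $f$, what remains is
\[
f\cdot\cR(\beta)(X_1,X_2,X_3)=f\cdot d\alpha(\phi X_1,\phi X_2,\phi X_3).
\]
Dividing by $f$ gives \eqref{eq:curv}. The last assertion follows because $\phi$ is invertible.
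\end{proof}

\begin{remark}\label{rem:spinor}
The equation $h(1)=f$ says that $e^{\iota_Z}(e^\beta)=fe^{F(\beta)}$. In the language of \cite{Gualtieri,ABM}, both sides are pure spinors for the graph of $-F(\beta)$. The triple contraction is the usual way to extract the obstruction to integrability from such a spinor, compare \cite[Proposition 2.2]{ABM}. The proof above uses none of this theory.
\end{remark}

\subsection{The pre-symplectic case}

From now on $\eta$, $G$ and $Z$ are as in Section \ref{sec:presym}.

\begin{theorem}[{\cite[Theorem 3.17]{SZ}}]\label{thm:sub}
$\Omega_\hor(M)[2]$ is an $L_\infty[1]$-subalgebra of $(\Omega(M)[2],\lambda_1,\lambda_2,\lambda_3)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:powers}(ii), $e^{\iota_Z}(\eta^m)$ is a polynomial in $\eta$ with constant coefficients, so it is closed. Thus $D(\eta^m)=0$. Comparing degrees, $D_n(\eta^m)=0$ for each $n$.

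Let $a_1,\dots,a_n$ be horizontal. They also kill $\eta^m$, by Lemma \ref{lem:powers}(i). A commutator of operators that kill $\eta^m$ again kills it, so Lemma \ref{lem:comm} gives
\[
\lambda_n(a_1,\dots,a_n)\wedge\eta^m=[\cdots[D_n,a_1],\dots,a_n](\eta^m)=0 .
\]
By Lemma \ref{lem:powers}(i), the form $\lambda_n(a_1,\dots,a_n)$ is horizontal.
\end{proof}

This subalgebra is the \emph{Koszul $L_\infty[1]$-algebra} of $(M,\eta)$, and $\MC(\eta)$ is its set of Maurer-Cartan elements. We use the Whitney $\mathcal C^0$-topology on forms, which for compact $M$ is the topology of uniform convergence.

\begin{theorem}[{\cite[Theorem 3.19]{SZ}, \cite{SZDirac}}]\label{thm:main}
For $\beta\in\Gamma(\cI_Z)$ the following are equivalent:
\begin{enumerate}
\item $\beta\in\MC(\eta)$;
\item $\exp_\eta(\beta)\in\Presym^k(M)$.
\end{enumerate}
Moreover, $\exp_\eta$ maps $\Gamma(\cI_Z)\cap\MC(\eta)$ bijectively onto
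\[
\{\eta'\in\Presym^k(M):\ \ker\eta'^{\,\sharp}\oplus G=TM\},
\]
which is a $\mathcal C^0$-open neighborhood of $\eta$ in $\Presym^k(M)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:rank}(i), $\beta$ is horizontal if and only if $\exp_\eta(\beta)$ has rank $k$ everywhere. By Proposition \ref{prop:curv} and $d\eta=0$, we have $\cR(\beta)=0$ if and only if $\exp_\eta(\beta)$ is closed. This proves the equivalence.

Lemma \ref{lem:rank}(ii), applied in each fibre, now shows that $\exp_\eta$ is a bijection from $\Gamma(\cI_Z)\cap\MC(\eta)$ onto the set of $\eta'\in\Presym^k(M)$ that are non-degenerate on $G$. This is an open condition, and $\eta$ satisfies it. Finally, as $G$ has rank $k$, a form of rank $k$ is non-degenerate on $G$ exactly when its kernel is complementary to $G$.
\end{proof}

\subsection{An example}

We check \eqref{eq:curv} in a case where the quadratic and cubic terms are both non-zero. On $\RR^4$ with coordinates $x,y,z,w$, take $\eta=dx\wedge dy$. Let $G$ be spanned by $u=\partial_x$ and $v=\partial_y+x\partial_z$. Then $Z=u\wedge v$ and $\frac12[Z,Z]=u\wedge v\wedge\partial_z$. Put $\tau=dz-x\,dy$, and for constants $s,t$ consider the horizontal form
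\[
\beta=s\,dx\wedge\tau+t\,dy\wedge dw .
\]
We have $d\beta=0$, $\iota_Z\beta=0$ and $\iota_Z(\frac12\beta^2)=st\,\tau\wedge dw$. Hence
\begin{align*}
\tfrac12\lambda_2(\beta,\beta)&=d(st\,\tau\wedge dw)=-st\,dx\wedge dy\wedge dw,\\
\tfrac16\lambda_3(\beta,\beta,\beta)&=-\iota_u\beta\wedge\iota_v\beta\wedge\iota_{\partial_z}\beta=s^2t\,dx\wedge\tau\wedge dw .
\end{align*}
On the other side, $\phi_\beta^*$ fixes $\tau$ and $dw$, and sends $dx$ to $dx+t\,dw$ and $dy$ to $dy-s\tau$. So $\beta\in\Gamma(\cI_Z)$ for all $s,t$, and one finds $F(\beta)=\beta+st\,\tau\wedge dw$. Therefore
\[
\phi_\beta^*\,dF(\beta)=-st\,dx\wedge(dy-s\tau)\wedge dw=\cR(\beta).
\]
The form $\exp_\eta(\beta)=(dx-t\,dw)\wedge(dy+s\tau)$ always has rank $2$, and it is closed exactly when $st=0$.

\appendix

\section{Cartan calculus and $L_\infty[1]$-algebras}

\subsection{Operators on forms}
If $Q$ is an even nilpotent operator, then
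\begin{equation}\label{eq:conj}
e^{-Q}Pe^{Q}=P+[P,Q]+\tfrac1{2!}[[P,Q],Q]+\cdots,
\end{equation}
and the sum is finite. Contraction extends to multivector fields by $\iota_{X\wedge Y}=\iota_X\iota_Y$. For a bivector field $Z$ we have
\begin{equation}\label{eq:cartan}
\Lie_Z:=[\iota_Z,d],\qquad[\Lie_Z,\iota_Z]=\iota_{[Z,Z]} .
\end{equation}
The second formula is the standard characterization of the Schouten bracket, see \cite{Koszul} or \cite[Section 1]{FM}. For vector fields $X,Y$ and a $1$-form $\xi$, the Leibniz rule gives
\begin{equation}\label{eq:decomp}
\Lie_{X\wedge Y}=\iota_X\Lie_Y-\Lie_X\iota_Y,\qquad [\iota_{X\wedge Y},\xi]=\xi(Y)\iota_X-\xi(X)\iota_Y .
\end{equation}
Hence $[\iota_Z,\xi]=-\iota_{Z^\sharp\xi}$ for every $Z$. By \eqref{eq:conj}, for any $2$-form $\gamma$,
\begin{equation}\label{eq:moves}
e^{\gamma}\iota_Xe^{-\gamma}=\iota_X-\gamma^\sharp X,\qquad
e^{\iota_Z}\iota_Xe^{-\iota_Z}=\iota_X,\qquad
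e^{\iota_Z}\xi\, e^{-\iota_Z}=\xi-\iota_{Z^\sharp\xi}.
\end{equation}

\subsection{$L_\infty[1]$-algebras}
An $L_\infty[1]$-algebra is a graded vector space with graded symmetric $n$-linear maps $\lambda_n$ of degree $1$, for $n\ge1$, such that for all homogeneous $a_1,\dots,a_n$
\begin{equation}\label{eq:linfty}
\sum_{J\sqcup I=\{1,\dots,n\},\ J\neq\emptyset}\varepsilon(J,I)\,\lambda_{|I|+1}\big(\lambda_{|J|}(a_J),a_I\big)=0 .
\end{equation}
Here $a_I$ is the list of the $a_i$ with $i\in I$, in increasing order of $i$, and $|a_I|$ denotes the sum of their degrees. The sign $\varepsilon(J,I)$ is the Koszul sign of the permutation taking $(a_1,\dots,a_n)$ to $(a_J,a_I)$. In $\Omega(M)[2]$ an $r$-form has degree $r-2$, so the Koszul signs are those of $\Omega(M)$.

\end{document}
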